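\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Char}{char}
\newcommand{\defi}[1]{\textsf{#1}}

\numberwithin{equation}{section}

\title{Systems of forms of unequal degrees over $C_i$ fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
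Over a $C_i$ field, every form of degree $d$ in more than $d^i$ variables has a nontrivial zero. It is an old question whether forms of degrees $d_1,\dots,d_r$ in more than $d_1^i+\dots+d_r^i$ variables must then have a nontrivial common zero. We prove that they do when the degrees avoid a single prime, which depends only on the field. For this it is enough that the $C_i$ bound hold in infinitely many degrees, however sparse.

The restriction on the degrees can be removed if some finite extension of the field has a normic form of order $i$ in one prime power degree. This answers the question for all $C_2$ fields of cohomological dimension $2$ and for all $C_i$ fields of characteristic not $2$ and $2$-cohomological dimension $i$. We do not remove the restriction for arbitrary $C_i$ fields.
\end{abstract}
\maketitle

\section{Introduction}

Call a system of forms over a field $K$ \defi{anisotropic} if its only common zero over $K$ is the trivial one. The field is $C_i$ if an anisotropic form of degree $d$ never has more than $d^i$ variables. We say that it is $T_i$ if every anisotropic system of forms of degrees $d_1,\dots,d_r$ in $n$ variables satisfies
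\begin{equation}\label{eq:Tsen}
	n \le d_1^i+\dots+d_r^i\,.
\end{equation}
This is the homogeneous version of a condition introduced by Tsen~\cite{Tsen}. Lang~\cite{Lang} proved that a $C_i$ field is $T_i$ if it has, in \emph{every} degree $d$, a \defi{normic form of order $i$}, that is, an anisotropic form in exactly $d^i$ variables. Nagata~\cite{Nagata} showed that no normic forms are needed when $d_1=\dots=d_r$. These papers leave open whether every $C_i$ field is $T_i$. Accounts of the two conditions can be found in~\cite[Chapter 5]{Pfister} and~\cite[\S 27]{Lorenz}.

We prove~\eqref{eq:Tsen}, with no assumption on normic forms, for all systems whose degrees avoid one prime. The proof uses much less than the $C_i$ property. For $d\in\NN=\Z_{>0}$, let $N(d)\in\NN\cup\{\infty\}$ be the supremum of the numbers of variables of anisotropic forms of degree $d$ over $K$, and put
\[
	\gamma(K) := \liminf_{d\to\infty}\frac{\log N(d)}{\log d}\in[0,\infty]\,.
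\]
Thus $\gamma(K)\le i$ as soon as $N(d)\le d^i$ for infinitely many $d$.

\begin{thm}\label{thm:Main}
	Let $K$ be a field for which $\gamma=\gamma(K)$ is finite. Then there is a prime $p$ such that every anisotropic system of forms over $K$ in $n$ variables, with degrees $d_1,\dots,d_r$ prime to $p$, satisfies
	\[
		n\le d_1^{\gamma}+\dots+d_r^{\gamma}\,.
	\]
\end{thm}

The exponent is optimal. Indeed, the case $r=1$ and the definition of $\gamma$ show that $\log N(d)/\log d$ converges to $\gamma$ as $d$ tends to infinity through the integers prime to $p$. The following is an immediate consequence of the theorem.

\begin{cor}\label{cor:equiv}
	For a field $K$ and a real number $i\ge 0$, the following are equivalent.
	\begin{enumerate}
		\item For infinitely many $d$, every form of degree $d$ over $K$ in more than $d^i$ variables has a nontrivial zero.
		\item For some prime $p$, the inequality~\eqref{eq:Tsen} holds for all anisotropic systems over $K$ whose degrees are prime to $p$.
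	\end{enumerate}
	In particular, every $C_i$ field satisfies \textup{(2)}.
\end{cor}

Statements like (2) are familiar for special classes of fields. They hold with $p=2$ for function fields over a real closed field~\cite{LangReal}, and more generally for function fields over a field whose finite extensions all have $p$-power degree (see~\cite[Chapter 5]{Pfister}). There the prime is supplied by Galois theory. In Theorem~\ref{thm:Main} it arises as a common divisor of the degrees in which there are unusually efficient anisotropic systems.

The arguments of Lang and Nagata substitute anisotropic forms into one another, which multiplies degrees. We also take products of anisotropic forms, which adds degrees. Products of norm forms of coprime degrees were used by Ax~\cite{Ax} to construct a field of cohomological dimension $1$ that is not $C_1$. Here they spread an efficient system from a given set of degrees to the additive semigroup that this set generates. If the set has greatest common divisor $1$, the semigroup contains all large integers, and this contradicts the definition of $\gamma$ (see Proposition~\ref{prop:semigroup}).

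\subsection{Application to fields with a normic form}

The same method lets us replace Lang's normic forms of all degrees by a single one, which need only exist over a finite extension.

\begin{thm}\label{thm:normic}
	Let $i\ge1$ be an integer and let $K$ be a $C_i$ field. Suppose that some finite extension of $K$ has a normic form of order $i$ whose degree is a prime power $q>1$. Then $K$ is $T_i$.
\end{thm}

Several of the usual reasons for a field to have dimension at least $i$ produce such a form.

\begin{cor}\label{cor:dimension}
	Let $i\ge 2$ and let $K$ be a $C_i$ field. Then $K$ is $T_i$ in each of the following cases.
	\begin{enumerate}
		\item $i=2$ and $\Br(L)\ne0$ for some finite extension $L/K$. This holds if $\cd(K)=2$.
		\item $\Char(K)\ne2$ and $\cd_2(K)=i$.
		\item $K$ has a valuation whose value group $\Gamma$ satisfies $[\Gamma:p\Gamma]\ge p^i$ for some prime $p$.
		\item $\Char(K)=p>0$ and $[K:K^p]\ge p^i$.
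	\end{enumerate}
\end{cor}

These results fall short of showing that every $C_i$ field is $T_i$. A counterexample would have no normic form as in Theorem~\ref{thm:normic}, and each system violating~\eqref{eq:Tsen} would contain a form whose degree is divisible by the prime in Theorem~\ref{thm:Main}. Example~\ref{ex:limit} shows that the inequalities used in this paper cannot rule this out.

\section{The Proof of Theorem~\ref{thm:Main}}

In this section $K$ is an arbitrary field. All forms have positive degree, and the zero polynomial is allowed as a form of any degree.

\subsection{Constructions of anisotropic systems}

\begin{defn}
	For $d,n\in\NN$, let $r(d,n)$ be the least size of an anisotropic system of forms of degree $d$ in $n$ variables over $K$. Put $\rho(d):=\inf_n r(d,n)/n$.
\end{defn}

The system $x_1^d,\dots,x_n^d$ shows that $r(d,n)\le n$, so $0\le\rho(d)\le1$. Placing two systems in disjoint sets of variables gives $r(d,m+n)\le r(d,m)+r(d,n)$. By Fekete's lemma on subadditive sequences,
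\begin{equation}\label{eq:limit}
	\rho(d)=\lim_{n\to\infty}\frac{r(d,n)}{n}\,.
\end{equation}

\begin{defn}
	A function $\tau\colon\NN\to[0,1]$ is \defi{admissible} if, for all $d,e\in\NN$,
	\[
		\tau(de)\le\tau(d)\tau(e)\qquad\text{and}\qquad\tau(d+e)\le\tau(d)+\tau(e)\,.
	\]
	Its \defi{exponent} is $\gamma(\tau):=\liminf_{d\to\infty}\bigl(-\log\tau(d)/\log d\bigr)\in[0,\infty]$.
\end{defn}

If $\gamma(\tau)$ is finite, then for every $\eps>0$ there is a constant $C_\eps$ such that
\begin{equation}\label{eq:generic}
	\tau(x)\le C_\eps\,x^{-\gamma(\tau)+\eps}\qquad\text{for all }x\in\NN\,.
\end{equation}

\begin{lemma}\label{lem:constructions}\hfill
	\begin{enumerate}
		\item\label{it:mixed} Suppose there is an anisotropic system of forms of degrees $d_1,\dots,d_r$ in $n$ variables over $K$. Then every common multiple $D$ of the $d_j$ satisfies
		\begin{equation}\label{eq:mixed}
			n\,\rho(D)\le\sum_{j=1}^r\rho(D/d_j)\,.
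		\end{equation}
		\item\label{it:rho} The function $\rho$ is admissible.
		\item\label{it:N} The function $1/N$ (with $1/\infty=0$) is admissible, and its exponent is $\gamma(K)$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Let $f_1,\dots,f_r$ be the system in~\eqref{it:mixed}, and take $m$ disjoint sets $x^{(1)},\dots,x^{(m)}$ of $n$ variables each. For every $j$, choose an anisotropic system $G_j$ of $r(D/d_j,m)$ forms of degree $D/d_j$ in $m$ variables. The systems
	\[
		G_j\bigl(f_j(x^{(1)}),\dots,f_j(x^{(m)})\bigr)\,,\qquad j=1,\dots,r\,,
	\]
	consist of forms of degree $D$. At a common zero we have $f_j(x^{(k)})=0$ for all $j$ and $k$, and so $x^{(k)}=0$ for all $k$. Hence $r(D,mn)\le\sum_j r(D/d_j,m)$. Dividing by $m$ and applying~\eqref{eq:limit} gives~\eqref{eq:mixed}.

	For a system of $r(d,n)$ forms of degree $d$ and for $D=de$, the inequality~\eqref{eq:mixed} reads $n\rho(de)\le r(d,n)\rho(e)$. Thus $\rho(de)\le\rho(d)\rho(e)$. Next let $f_1,\dots,f_a$ and $g_1,\dots,g_b$ be anisotropic systems in the same $n$ variables, of degrees $d$ and $e$ respectively. With $T$ a new indeterminate, write
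	\[
		\Bigl(\sum_{j=1}^a f_j(x)T^j\Bigr)\Bigl(\sum_{k=1}^b g_k(x)T^k\Bigr)=\sum_{l=2}^{a+b}h_l(x)T^l\,.
	\]
	The $h_l$ are forms of degree $d+e$. At a nonzero $x\in K^n$ both factors on the left are nonzero in the domain $K[T]$, so some $h_l(x)$ is nonzero. Therefore $r(d+e,n)\le r(d,n)+r(e,n)$, and~\eqref{eq:limit} completes the proof of~\eqref{it:rho}.

	Finally, let $f$ and $g$ be anisotropic forms of degrees $d$ and $e$ in $n$ and $m$ variables. Then $g(f(x^{(1)}),\dots,f(x^{(m)}))$ is anisotropic, so $N(de)\ge N(d)N(e)$. Setting surplus variables equal to zero and multiplying $f$ by $g$ gives $N(d+e)\ge\min(N(d),N(e))$. This proves~\eqref{it:N}.
\end{proof}

The next lemma is the Lang--Nagata theorem for systems of equal degrees~\cite{Lang,Nagata}. We repeat their argument because we must keep track of the degrees that it involves.

\begin{lemma}\label{lem:LangNagata}
	Let $S\subset\NN$ be closed under multiplication and let $i\ge0$ be a real number. Suppose that $N(d)\le d^i$ for all $d\in S$ and that $N(e)\ge2$ for some $e\in S$. Then $\rho(d)\ge d^{-i}$ for all $d\in S$.
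\end{lemma}

\begin{proof}
	Suppose that $F$ is an anisotropic system of $r$ forms of degree $d\in S$ in $n>rd^i$ variables. Choose $\lambda$ with $d^i<\lambda<n/r$, so that $\lambda>1$. Then choose $a\in\NN$ such that $n\lfloor m/r\rfloor\ge\lambda m$ for all $m\ge2^a$. By Lemma~\ref{lem:constructions}\eqref{it:N} there is an anisotropic form $\varphi_0$ of degree $e^a$ in $m_0=2^a$ variables.

	Given an anisotropic form $\varphi_k$ in $m_k$ variables, substitute into it $\lfloor m_k/r\rfloor$ copies of $F$ in disjoint sets of variables, and set its remaining arguments equal to zero. The result is an anisotropic form $\varphi_{k+1}$ in $m_{k+1}=n\lfloor m_k/r\rfloor$ variables. By induction, $\varphi_k$ has degree $e^ad^k\in S$ and $m_k\ge2^a\lambda^k$. So $2^a\lambda^k\le e^{ai}d^{ki}$ for all $k$, which is impossible because $\lambda>d^i$.
\end{proof}

\subsection{The exceptional degrees of an admissible function}

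Let $\tau$ be admissible with finite exponent. We call $d\in\NN$ \defi{exceptional} for $\tau$ if $\tau(d)<d^{-\gamma(\tau)}$.

\begin{prop}\label{prop:semigroup}
	If $\tau$ is admissible with finite exponent, then some prime divides every integer that is exceptional for $\tau$.
\end{prop}

\begin{proof}
	Write $\gamma=\gamma(\tau)$. Since $\tau(1)\le\tau(1)^2$, we have $\tau(1)\in\{0,1\}$. The value $0$ would force $\tau=0$ and $\gamma=\infty$. Hence $1$ is not exceptional.

	If the proposition fails, there are exceptional integers $e_1,\dots,e_s\ge2$ with greatest common divisor $1$. Choose $0<\theta<1$ such that $\tau(e_k)\le\theta e_k^{-\gamma}$ for all $k$, and put
	\[
		P:=e_1\cdots e_s\,,\qquad\delta:=\frac{\log(1/\theta)}{\log P}>0\,.
	\]
	Let $M\ge2sP$ be an integer, and let $m$ be the largest integer with $P^m\le M/(2s)$. Since $P^{m+1}>M/(2s)$, we have
	\begin{equation}\label{eq:theta}
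		\theta^m=P^{-m\delta}\le(2sP)^{\delta}M^{-\delta}\,.
	\end{equation}

	We claim that there are positive integers $x_1,\dots,x_s$ with
	\begin{equation}\label{eq:balanced}
		M=\sum_{k=1}^s x_ke_k^m\qquad\text{and}\qquad x_ke_k^m\ge\frac{M}{2s}\quad\text{for all }k\,.
	\end{equation}
	The $e_k^m$ have greatest common divisor $1$, so $M=\sum_k y_ke_k^m$ for some $y_k\in\Z$. For $k<s$ we have $e_k^me_s^m\le P^m\le M/(2s)$. We can therefore choose $x_k\equiv y_k\pmod{e_s^m}$ with $M/(2s)\le x_ke_k^m\le M/s$. The integer $M-\sum_{k<s}x_ke_k^m$ is then divisible by $e_s^m$ and is at least $M/s$. Writing it as $x_se_s^m$ proves the claim.

	Take $\eps=\delta/2$ in~\eqref{eq:generic}. Submultiplicativity, the bound $x_k\le M$ and~\eqref{eq:balanced} give
	\[
		\tau(x_ke_k^m)\le\tau(x_k)\tau(e_k)^m\le C_\eps M^{\eps}\theta^m(x_ke_k^m)^{-\gamma}\le C_\eps(2s)^{\gamma}\theta^mM^{-\gamma+\eps}\,.
	\]
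	Now sum over $k$, using subadditivity and~\eqref{eq:theta}. We obtain $\tau(M)\le CM^{-\gamma-\delta/2}$ for all $M\ge2sP$, with $C$ independent of $M$. Hence $\gamma\ge\gamma+\delta/2$, a contradiction.
\end{proof}

The following lemma will turn a system that violates~\eqref{eq:Tsen} into an exceptional integer.

\begin{lemma}\label{lem:iteration}
	Let $\tau\colon\NN\to[0,1]$ be a function and let $w\colon\NN\to\R_{>0}$ be completely multiplicative. Suppose that $\tau(x)w(x)=O(x^\eps)$ for every $\eps>0$. Let $n,d_1,\dots,d_r\in\NN$ be such that $n>\sum_jw(d_j)$ and
	\[
		n\,\tau(D)\le\sum_{j=1}^r\tau(D/d_j)
	\]
	for every multiple $D$ of $Q:=d_1\cdots d_r$. Then $\tau(Q^m)w(Q^m)\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
	Put $h=\tau w$ and $\theta=\frac1n\sum_jw(d_j)<1$. For $D$ divisible by $Q$, multiplying the hypothesis by $w(D)/n$ gives
	\[
		h(D)\le\frac1n\sum_{j=1}^r w(d_j)h(D/d_j)\le\theta\max_j h(D/d_j)\,.
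	\]
	The quotient of $Q^m$ by a product of $k$ of the $d_j$, repetitions allowed, is divisible by $Q^{m-k}$. So, starting from $D=Q^m$, we may apply this inequality $m$ times. This yields
	\[
		h(Q^m)\le\theta^m\max_{x\mid Q^m}h(x)=O\bigl((\theta Q^{\eps})^m\bigr)\,.
	\]
	It remains to choose $\eps>0$ with $\theta Q^\eps<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
	Apply Proposition~\ref{prop:semigroup} to the admissible function $1/N$. It gives a prime $\ell$ such that $N(d)\le d^\gamma$ for all $d$ in the set $S$ of positive integers prime to $\ell$.

	Suppose first that $N(d)=1$ for all $d\in S$. The norm form of a field extension of degree $d$ is an anisotropic form of degree $d$ in $d$ variables, so $K$ has no proper finite extension of degree prime to $\ell$. Consider forms of degrees $d_1,\dots,d_r\in S$ in more than $r$ variables, and set all but $r+1$ of the variables equal to zero. The forms then define a section of $\bigoplus_j\calO(d_j)$ on $\PP^r_K$. Its localized top Chern class is a zero-cycle of degree $d_1\cdots d_r$ on its zero scheme~\cite[Proposition 14.1]{Fulton}. So the zero scheme has a closed point of degree prime to $\ell$, and this point must be rational. Hence an anisotropic system with degrees in $S$ has at most $r\le\sum_jd_j^\gamma$ variables, and we may take $p=\ell$.

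	Suppose now that $N(e)\ge2$ for some $e\in S$. Lemma~\ref{lem:LangNagata} gives $\rho(d)\ge d^{-\gamma}$ for all $d\in S$, so the exponent $\gamma':=\gamma(\rho)$ is at most $\gamma$. By Proposition~\ref{prop:semigroup} there is a prime $p$ dividing every integer that is exceptional for $\rho$. Assume that there is an anisotropic system in $n>\sum_jd_j^\gamma$ variables whose degrees $d_j$ are prime to $p$. By~\eqref{eq:generic} and~\eqref{eq:mixed}, Lemma~\ref{lem:iteration} applies with $\tau=\rho$ and $w(x)=x^{\gamma'}$. It shows that $(d_1\cdots d_r)^m$ is exceptional for $\rho$ when $m$ is large. This integer is prime to $p$, a contradiction.
\end{proof}

\section{When the degrees are unrestricted}

To prove Theorem~\ref{thm:normic} we replace $\rho$ by a function that records its behavior on integers divisible by a high power of $q$. For this function, powers of $q$ can be removed from a degree as well as inserted.

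\begin{lemma}\label{lem:sigma}
	Let $K$, $i$ and $q$ be as in Theorem~\ref{thm:normic}. Then the limit
	\[
		\sigma(d):=\lim_{k\to\infty}q^{ki}\rho(q^kd)
	\]
	exists for all $d\in\NN$ and defines an admissible function. It satisfies
	\begin{equation}\label{eq:sigma}
		\sigma(d)\ge d^{-i}\qquad\text{and}\qquad\sigma(qd)=q^{-i}\sigma(d)\,.
	\end{equation}
	Moreover, Lemma~\ref{lem:constructions}\eqref{it:mixed} holds with $\sigma$ in place of $\rho$.
\end{lemma}

\begin{proof}
	Let $L/K$ be an extension of degree $m$ over which there is a normic form of order $i$ and degree $q$. Writing its variables and its value in a basis of $L/K$, we obtain an anisotropic system of $m$ forms of degree $q$ in $mq^i$ variables over $K$. Thus $\rho(q)\le q^{-i}$. The existence of the normic form also shows that $K$ is not algebraically closed, so $N(e)\ge2$ for some $e$. Lemma~\ref{lem:LangNagata} with $S=\NN$ then gives $\rho(d)\ge d^{-i}$ for all $d$.

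	Since $\rho(q^{k+1}d)\le q^{-i}\rho(q^kd)$, the sequence $q^{ki}\rho(q^kd)$ is nonincreasing. It lies in $[d^{-i},1]$, so it converges, and~\eqref{eq:sigma} follows. For submultiplicativity, multiply the inequality $\rho(q^{2k}de)\le\rho(q^kd)\rho(q^ke)$ by $q^{2ki}$ and let $k\to\infty$. For the other two assertions, multiply
	\[
		\rho(q^k(d+e))\le\rho(q^kd)+\rho(q^ke)\qquad\text{and}\qquad n\,\rho(q^kD)\le\sum_j\rho(q^kD/d_j)
	\]
	by $q^{ki}$ and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normic}]
	Write $q=p^a$ with $p$ prime, and put $\gamma'=\gamma(\sigma)$. By~\eqref{eq:sigma} we have $\gamma'\le i$ and $\sigma(1)=1$. Let $w$ be the completely multiplicative function with $w(p)=p^i$ and $w(\ell)=\ell^{\gamma'}$ for all primes $\ell\ne p$. Then $w(d)\le d^i$ for all $d$, and $h:=\sigma w$ satisfies $h(qd)=h(d)$.

	Every $x\in\NN$ can be written as $x=q^kp^by$ with $k\ge 0$, $0\le b<a$ and $p\nmid y$. As $\sigma(p^by)\le\sigma(y)$, the bound~\eqref{eq:generic} gives
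	\[
		h(x)=h(p^by)\le q^i\sigma(y)y^{\gamma'}\le q^iC_\eps x^\eps\qquad\text{for every }\eps>0\,.
	\]

	Assume that there is an anisotropic system of forms of degrees $d_1,\dots,d_r$ in $n>\sum_jd_j^i$ variables, and put $Q=d_1\cdots d_r$. Lemma~\ref{lem:iteration} applies to $\sigma$ and $w$, so $h(Q^{am})<1$ for some $m$. The $p$-part of $Q^{am}$ is a power of $q$, say $Q^{am}=q^ky$ with $p\nmid y$. Then $h(y)=h(Q^{am})<1$, and therefore
	\[
		y^{-i}\le\sigma(y)<y^{-\gamma'}\,.
	\]
	So $y$ is exceptional for $\sigma$, and $\gamma'<i$. But then $\sigma(q)=q^{-i}<q^{-\gamma'}$, so $q$ is exceptional too. Since $y$ and $q$ are coprime, this contradicts Proposition~\ref{prop:semigroup}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dimension}]
	In each case we exhibit a form as in Theorem~\ref{thm:normic}.

	(1) By primary decomposition, $L$ is the center of a division algebra of prime power degree $q>1$. Its reduced norm is an anisotropic form of degree $q$ in $q^2$ variables. If all finite extensions of $K$ had trivial Brauer group, we would have $\cd(K)\le1$ by~\cite[II.3.1]{Serre}.

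	(2) The fixed field of a Sylow $2$-subgroup of the absolute Galois group of $K$ has nonzero cohomology in degree $i$ with coefficients in $\Z/2$ \cite[I.3.3 and I.4.1]{Serre}. Hence $H^i(L,\Z/2)\ne0$ for some finite extension $L/K$. This group is generated by symbols~\cite{Voevodsky}, so some symbol $(a_1)\cup\dots\cup(a_i)$ is nonzero. The symbol of an isotropic Pfister form vanishes~\cite{ElmanLam}. Therefore $\bigotimes_j\langle1,-a_j\rangle$ is an anisotropic quadratic form over $L$ in $2^i$ variables.

	(3) Choose $c_1,\dots,c_{p^i}\in K^\times$ whose valuations are distinct modulo $p\Gamma$. The nonzero terms of $\sum_jc_jx_j^p$ have distinct valuations, so this form is anisotropic.

	(4) Use the same form, with the $c_j$ linearly independent over $K^p$.
\end{proof}

\subsection{Necessity of the hypotheses}

For an ordered abelian group $\Gamma$, let $\C((\Gamma))$ be the field of generalized power series with exponents in $\Gamma$. It is Henselian with algebraically closed residue field of characteristic $0$, so the degree of any finite extension equals its ramification index. Our first example shows that the prime in Theorem~\ref{thm:Main} cannot be omitted, and that any prime can occur.

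\begin{example}
	Let $p$ be a prime and let $\Gamma\subset\R$ be a free $\Z_{(p)}$-module of infinite rank. Over $K=\C((\Gamma))$ we have $N(d)=1$ for all $d$ prime to $p$, so $\gamma(K)=0$. However, $N(p)=\infty$.
\end{example}

\begin{proof}
	The group $\Gamma$ is divisible by every prime other than $p$, so all finite extensions of $K$ have $p$-power degree. A binary form of degree prime to $p$ therefore has a linear factor. As $\Gamma/p\Gamma$ is infinite, the diagonal forms in the proof of Corollary~\ref{cor:dimension}(3) show that $N(p)=\infty$.
\end{proof}

The second example shows that no finite set of degrees suffices in Corollary~\ref{cor:equiv}(1).

\begin{example}
	Let $\ell_1<\ell_2$ be primes, let $\Lambda$ be the group of rational numbers with denominator prime to $\ell_1\ell_2$, and order $\Gamma=\Lambda^s$ lexicographically. Over $K=\C((\Gamma))$ we have $N(d)=1$ for all $d<\ell_1$, but $\gamma(K)\ge s$.
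\end{example}

\begin{proof}
	Every finite extension of $K$ has degree $\ell_1^a\ell_2^b$ for some $a,b\ge0$, which gives the first assertion. Diagonal forms show that $N(\ell_j)\ge\ell_j^s$ for $j=1,2$. If $\gamma(K)$ is finite, one of the $\ell_j$ differs from the prime in Theorem~\ref{thm:Main}, and so $s\le\gamma(K)$.
\end{proof}

We do not know whether the normic form in Theorem~\ref{thm:normic} is needed. The last example shows that the inequalities of Lemmas~\ref{lem:constructions} and~\ref{lem:LangNagata} are not enough to dispense with it, or even to allow it to have degree $6$. It concerns a numerical function only, and we do not claim that this function comes from a field.

\begin{example}\label{ex:limit}
	Let $\mu(d)$ be the largest integer with $6^{\mu(d)}\mid d$, and put $\tau(d)=d^{-1}6^{-\mu(d)}$. Then $\tau$ is admissible, $\tau(d)\ge d^{-2}$ for all $d$, and $\tau(6)=6^{-2}$. For every multiple $D$ of $6$ we have
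	\[
		42\,\tau(D)\le3\,\tau(D/2)+2\,\tau(D/3)\,.
	\]
	This is the inequality~\eqref{eq:mixed} for three quadratic and two cubic forms in $42$ variables, whereas the bound~\eqref{eq:Tsen} with $i=2$ is $30$.
\end{example}

\begin{proof}
	Admissibility follows from $\mu(de)\ge\mu(d)+\mu(e)$ and $\mu(d+e)\ge\min(\mu(d),\mu(e))$. The lower bound follows from $6^{\mu(d)}\le d$. The ratios $\tau(D/2)/\tau(D)$ and $\tau(D/3)/\tau(D)$ are at least $2$ and $3$ respectively. The first equals $12$ when $v_2(D)\le v_3(D)$, and the second equals $18$ when $v_3(D)\le v_2(D)$. Finally, $3\cdot12+2\cdot3=3\cdot2+2\cdot18=42$.
\end{proof}

\end{document}
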